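\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Sensitivity analysis under an information budget:\\
sharp bounds and regular inference for every coarsened-data problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper develops one sensitivity analysis for all problems in which the observations are a coarsening of some full data. These include multi-valued, continuous and time-varying treatments, instruments, and non-monotone missingness. The departure from ignorability is bounded on average, in relative entropy. For a point treatment, the bounded quantity is the conditional mutual information between the treatment and the confounder.

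We first show that the sharp bound on any bounded full-data mean is a Legendre transform of the difference between two minimal log-losses. We then show that a positive budget removes the usual obstacles to inference. Outside a countable set of budgets, and until it reaches its limiting value, the bound is pathwise differentiable, with no overlap, margin or uniqueness condition. It can be estimated efficiently whenever two log-loss errors are $o_P(n^{-1/2})$. Finally, we construct a confidence band for the whole sensitivity curve that is valid in finite samples for arbitrary learners. At each data distribution it matches the best valid procedure, up to logarithmic factors and the learning errors.
\end{abstract}

\section{Introduction}

A causal conclusion from observational data is credible only if it survives some unmeasured confounding. Since Cornfield et al.\ (1959), the usual check has been to bound the confounding and report the effects that remain possible. The best-known models bound it uniformly over units (Rosenbaum, 1987; Tan, 2006), so a few extreme units determine the answer.

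Jin, Ren and Zhou (2022) replaced the uniform bound by an $f$-divergence, which averages over the confounder within each covariate stratum. They left open the computation of tight bounds, sharp bounds on the average treatment effect (ATE), and inference when the average also runs over the covariates. Zhang and Zhao (2022) solved a second-moment version of the last problem for a single counterfactual mean under strong overlap, and note that their ATE bounds may not be sharp. The same questions arise in every other design, and they have been studied one design at a time.

We treat all designs at once. Let $Z\in\cZ$ be the full data, such as the covariates and all potential outcomes. Let $A\in\cA$ be the treatment path, instrument or missingness pattern. We observe i.i.d.\ copies of
\[
O=o(Z,A)\in\cO ,
\]
where the three spaces are standard Borel and $o$ is a known Borel map. Fix a measure $\nu$ on $\cA$ of total mass $m\in[2,\infty)$. It is counting measure when $\cA$ is finite. For a law $\Pi$ of $(Z,A)$, write $P_\Pi$ for the law of $O$, and $\pi(a\mid z)$ for the conditional $\nu$-density of $A$. We call $\Pi$ an \emph{explanation} of $P$ if $P_\Pi=P$. The estimand is
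\[
\theta(\Pi)=\E_\Pi\,\psi(Z),\qquad \psi:\cZ\to[0,1]\text{ Borel}.
\]
At this level of generality, a usable theory of inference may seem out of reach.

\begin{example}\label{ex:obstacles}
Take a binary treatment $T$, a covariate $X$ uniform on $[0,1]$, the propensity score $e(x)=x^2$, and an outcome that is a fair coin given $(X,T)$. Then $\E[1/e(X)]=\infty$, and the efficiency bound for $\E\,Y(1)$ under unconfoundedness is infinite (Khan and Tamer, 2010). The influence function of Jin et al.\ (2022) contains the same inverse weight.

Overlap is not the only obstacle. Instrumental-variable bounds and bounds on the fraction harmed are values of linear programs. They fail to be differentiable at ties, where no regular estimator exists (Hirano and Porter, 2012). \hfill$\square$
\end{example}

Our main finding is that both obstacles disappear once a positive amount of confounding is allowed and is measured by information. The contributions are as follows.
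\begin{itemize}
\item \emph{Sharp bounds for every design.} For all $o$ and $\psi$, the sharp bound is given by a one-parameter family of convex log-loss minimizations (Theorem~\ref{thm:dual}). This covers the ATE under a confounder shared by both arms, functionals of the joint law of the potential outcomes, and dynamic regimes under persistent confounding.
\item \emph{Regularity without overlap or margin conditions.} The minimal log-losses have linear expansions whose remainder is at most a Kullback--Leibler divergence, with constant one in every problem. The efficient influence function of the bound is a log-ratio, and its variance is finite however poor the overlap (Theorem~\ref{thm:regular}).
\item \emph{Valid and optimal inference.} We give a confidence band that is valid in finite samples for any learner (Theorem~\ref{thm:valid}) and an efficient estimator (Theorem~\ref{thm:efficient}). We also compare the band with every other valid procedure, distribution by distribution (Theorem~\ref{thm:optimal}).
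\end{itemize}

\section{The information budget}

\subsection{The sensitivity model}

For $s\ge0$, define the convex set
\begin{equation}\label{eq:D}
\cD_s=\Big\{g:\cO\to[0,\infty)\text{ Borel}\;:\;\int g(o(z,a))\,\nu(da)\le \ee^{-s\psi(z)}\ \text{ for all }z\Big\}.
\end{equation}
An element $p\in\cD_0$ for which the integral always equals one is an assignment mechanism that depends only on what is observed. This is coarsening at random (Heitjan and Rubin, 1991; Jacobsen and Keiding, 1995), and we call such a $p$ \emph{proper}.

The analyst chooses a nonempty \emph{treatment model} $\cT\subset\cD_0$ whose elements satisfy $p\le1$. For finite $\cA$ this bound is no restriction. Otherwise it is an upper bound on densities, which can be relaxed by rescaling $\nu$.

\begin{definition}[Information budget]
The law $\Pi$ satisfies the budget $\rho$ if
\[
\Conf(\Pi):=\inf_{p\in\cT}\E_\Pi\log\frac{\pi(A\mid Z)}{p(O)}\le\rho .
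\]
\end{definition}

By Jensen's inequality, $\Conf\ge0$. Put
\[
\Ent(\Pi)=\E_\Pi[-\log\pi(A\mid Z)],\qquad h(P)=\inf_{p\in\cT}\E_P[-\log p],
\]
with $\Ent(\Pi)=-\infty$ if there is no density. Then
\[
\Conf(\Pi)=h(P_\Pi)-\Ent(\Pi).
\]
Thus $\rho$ is the number of nats by which access to the full data would improve the prediction of the treatment. We call $P$ \emph{explainable} if it has an explanation with $\Ent>-\infty$. When $\cA$ is finite, every observed law is explainable.

\begin{example}[Designs covered]\label{ex:designs}\leavevmode
\begin{enumerate}
\item \emph{Point treatment.} Let $Z=(X,Y(0),Y(1))$ and $A=T$, and let $\cT$ consist of propensity scores. If $\cT$ contains the true one, then $\Conf=I(T;Z\mid X)$. This is the smallest value of $I(T;U\mid X)$ over confounders $U$ with $T\perp Z\mid X,U$. For outcomes in $[0,1]$, the choice $\psi=\{1+Y(1)-Y(0)\}/2$ gives the ATE. The choice $\psi=1\{Y(1)<Y(0)\}$ gives the fraction harmed.
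\item \emph{Time-varying treatment.} Let $Z$ list all potential covariates and outcomes, and let $H_t$ be the history before $A_t$. If $\cT$ contains the product of the observed propensity scores, the chain rule gives $\Conf=\sum_tI(A_t;Z\mid H_t)$. The confounder may have arbitrary memory.
\item \emph{Instrument.} Let $A$ be the instrument, and let $Z$ consist of $X$ and the response type. The budget bounds $I(A;Z\mid X)$. At $\rho=0$ one recovers the problem of Balke and Pearl (1997).
\item \emph{Continuous dose.} Let $Z=(X,Y(\cdot))$, where the curve $Y(\cdot)$ lies in a given Lipschitz ball, and let $\psi=Y(a_0)$.
\item \emph{Non-monotone missingness.} Let $A$ be the set of observed coordinates of $Z$. The proper elements of $\cD_0$ are the missing-at-random mechanisms. \hfill$\square$
\end{enumerate}
\end{example}

\subsection{Comparison with other sensitivity models}

For a binary treatment, let $\mathrm{OR}(x,\cdot)$ be the density of $U\mid X=x,T=0$ with respect to $U\mid X=x,T=1$, when it exists. Direct calculation gives
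\[
I(T;U\mid X)=\E\!\int f_{e(X)}\big(\mathrm{OR}(X,u)\big)\,dP_{U\mid X,T=1}(u),
\]
where
\[
f_e(t)=(1-e)\,t\log t-\{e+(1-e)t\}\log\{e+(1-e)t\}.
\]
The budget is therefore a marginal $f$-sensitivity model of the kind proposed in the discussion of Jin et al.\ (2022), with $f$ adapted to the propensity score. By convexity of $\KL$, their stratum-wise condition with $f(t)=t\log t$ and level $\rho'$ implies $I(T;U\mid X)\le2\rho'\,\E[e(X)\{1-e(X)\}]$.

If $\cT$ misses the true propensity score, then $\Conf$ is $I(T;Z\mid X)$ plus the Kullback--Leibler approximation error of $\cT$. Misspecification of the treatment model is thus charged to the same budget. This is what makes finite-sample validity possible without smoothness assumptions.

\subsection{Related work}

Under uniform bounds, sharp analyses are available for a point treatment (Dorn and Guo, 2023; Dorn, Guo and Kallus, 2025), for longitudinal studies (Tan, 2023) and for instruments (Olivas-Martinez and Tchetgen Tchetgen, 2026). Ishikawa, He and Kanamori (2023) consider averaged $f$-divergences for a point treatment. Christensen and Connault (2023) place a divergence ball on the latent distribution of a structural model, and Copas and Eguchi (2005) study local departures in incomplete-data models.

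Jung and Kang (2026) and Breunig (2026) use information measures to obtain restrictions that have no sensitivity parameter. Mutual information also measures the dependence of instruments on hidden variables in Bell experiments (Barrett and Gisin, 2011).

For bounds given by conditional linear programs, efficient inference has relied on margin conditions or on regularizing the target (Ben-Michael, 2025; Khandamiryan and Semenova, 2026). The use of weak duality to protect against a poor learner appears in Jin et al.\ (2022), Dorn et al.\ (2025) and Ji, Lei and Spector (2023).

Several of our tools are borrowed.
\begin{itemize}
\item On finite spaces, the case $s=0$ of our duality is the variational description of coarsening at random in Gill, van der Laan and Robins (1997) and van Ommen et al.\ (2016).
\item Our dual is a log-optimal portfolio problem. Its first-order condition is the numeraire property (Bell and Cover, 1980; Larsson, Ramdas and Ruf, 2025). The bound on the cost of optimizing under a wrong distribution is due to Barron and Cover (1988).
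\item The passage from compact to Borel constraints follows Kellerer's (1984) method for optimal transport.
\item Pairing a held-out likelihood with an in-sample one echoes Wasserman, Ramdas and Balakrishnan (2020). The benchmark in Theorem~\ref{thm:optimal} is analyzed through a two-point modulus, as in Donoho and Liu (1991).
\end{itemize}
Our contribution is the reduction of sensitivity analysis to this portfolio problem, and the general theory of inference that follows from it.

\section{Sensitivity analysis under the new model}

\subsection{From the primal to the dual}

The sharp upper bound and the smallest budget compatible with the data are
\[
U(P,\rho)=\sup\{\theta(\Pi):P_\Pi=P,\ \Conf(\Pi)\le\rho\},\qquad
\rho_0(P)=\inf\{\Conf(\Pi):P_\Pi=P\}.
\]
Since $\Ent$ is concave, the identified set is an interval. Its lower endpoint comes from replacing $\psi$ by $1-\psi$, so we discuss only $U$. Define
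\[
F(P,s)=\inf_{g\in\cD_s}\E_P[-\log g],\qquad \Lambda(P,s)=F(P,s)-h(P).
\]
Let $\Pi$ explain $P$ with $\Ent(\Pi)>-\infty$, and let $g\in\cD_s$. By \eqref{eq:D} we have $\E_\Pi[g(O)\ee^{s\psi(Z)}/\pi(A\mid Z)]\le1$. Jensen's inequality then gives
\begin{equation}\label{eq:weak}
\E_P[-\log g]-s\theta(\Pi)-\Ent(\Pi)=\E_\Pi\log\frac{\pi(A\mid Z)}{g(O)\,\ee^{s\psi(Z)}}\ge0 .
\end{equation}
Hence $U(P,\rho)\le\{\rho+\Lambda(P,s)\}/s$ for every $s>0$. The first theorem says that nothing is lost in this step.

\begin{theorem}[Sharp bounds]\label{thm:dual}
Let $P$ be explainable.
\begin{enumerate}
\item[(a)] For every $s\ge0$,
\[
F(P,s)=\sup\{s\theta(\Pi)+\Ent(\Pi):P_\Pi=P\}.
\]
The infimum defining $F(P,s)$ is attained by a $P$-almost surely unique $g_s$, and
\begin{equation}\label{eq:numeraire}
\E_P[g/g_s]\le1\quad\text{for all }g\in\cD_s .
\end{equation}
\item[(b)] If $h(P)<\infty$, then $\rho_0(P)=-\Lambda(P,0)$. For $\rho>\rho_0(P)$, the function $U(P,\cdot)$ is concave and
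\begin{equation}\label{eq:main}
U(P,\rho)=\inf_{s>0}\frac{\rho+\Lambda(P,s)}{s}.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:dual}. No continuity of $o$ or $\psi$ is needed, which matters for indicator estimands and threshold regimes.

The theorem also describes the worst case. If $s$ attains \eqref{eq:main} and $\Pi$ attains the bound, then equality holds in \eqref{eq:weak}, so
\[
\pi(a\mid z)=g_s(o(z,a))\,\ee^{s\psi(z)}.
\]
The least favorable mechanism is a function of the observed data tilted by the estimand. It is a relative of the tilted selection models of Robins, Rotnitzky and Scharfstein (2000).

\subsection{The dual in examples}

For a binary point treatment, the constraints in \eqref{eq:D} read
\[
g(x,0,y_0)+g(x,1,y_1)\le \ee^{-s\psi(x,y_0,y_1)}\quad\text{for all }x,y_0,y_1 .
\]
With a binary instrument, treatment and outcome, there are eight unknowns and sixteen linear constraints at each $x$. In a longitudinal study with $K$ periods the number of response types is doubly exponential in $K$, but the dual reduces to $K$ free functions.

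To state this, let the treatments $A_t$ be binary, and write $H_t=(X_1,A_1,\dots,X_t)$ and $H_{K+1}=(H_K,A_K,Y)$, with $Y\in[0,1]$. Put $e_t=P(A_t\mid H_t)$, evaluated at the observed values. Let $Z$ list the potential covariates and outcomes with no restriction linking them. Let $\psi$ be the outcome under a deterministic regime $d$. Let $J$ be the first time at which $A_t\ne d_t(H_t)$, with $J=K+1$ if there is none.

\begin{proposition}\label{prop:regime}
If $\prod_te_t\in\cT$, then
\[
\Lambda(P,s)=\min_c\ \E_P\log\frac{\prod_{t\le\min(J,K)}e_t}{c_J(H_J)} .
\]
The minimum is over Borel functions $c_1,\dots,c_{K+1}\ge0$ such that $\sum_{t=1}^{K+1}c_t(h_t)=\ee^{-sy}$ along every history that follows $d$.
\end{proposition}

The proof is in Appendix~\ref{app:regime}. For $K=1$ and $\psi=Y(1)$, it gives
\[
\Lambda(P,s)=\min_{0\le c\le \ee^{-s}}\E\Big[T\log\frac{e(X)}{\ee^{-sY}-c(X)}+(1-T)\log\frac{1-e(X)}{c(X)}\Big].
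\]
Like the dual of Jin et al.\ (2022), this is a risk minimization problem. It has no inverse propensity weight.

\subsection{The estimation procedure}

We use a training sample and an independent evaluation sample of size $n\ge2$. Let $P_n$ and $\hat\sigma^2(\cdot)$ denote the mean and the unbiased sample variance on the evaluation sample. Fix $\delta\in(0,1)$, and put
\[
S=\{1/n,2/n,\dots,n\},\qquad L=\log(2mn^2/\delta).
\]
\begin{enumerate}
\item On the training sample, use any method to produce $\tilde g_s\in\cD_s$ for each $s\in S$. Truncate it to
\[
\hat g_s=\min\{n,\ (1-1/n)\tilde g_s+\ee^{-s}/(mn)\}\in\cD_s .
\]
\item Compute the point estimate
\[
\tilde U(\rho)=\min_{s\in S}\frac1s\Big\{\rho+\sup_{p\in\cT}P_n\log p-P_n\log\hat g_s\Big\}.
\]
\item With $\ell_{p,s}=\log[\{p+1/(mn)\}/\hat g_s]$, compute
\[
\hat\Lambda(s)=\sup_{p\in\cT}\Big\{P_n\ell_{p,s}+\hat\sigma(\ell_{p,s})\sqrt{2L/n}\Big\}+\frac{5(s+2L)L}{n},
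\qquad
\hat U(\rho)=\min_{s\in S}\frac{\rho+\hat\Lambda(s)}{s}.
\]
\end{enumerate}
The dual function is evaluated out of sample and the treatment model is fitted in sample. In expectation, both errors then enlarge the bound. We assume throughout that the suprema are measurable; otherwise probabilities are read as inner probabilities.

\section{Theoretical guarantees}

All proofs for this section are in Appendix~\ref{app:stat}.

\subsection{Regularity of the sharp bound}

\begin{assumption}\label{as:main}
(a) $P$ has an explanation with $\pi\le1$. (b) Some $p_*\in\cT$ satisfies $\E_P[1/p_*]\le m$ and $\E_P[p/p_*]\le1$ for all $p\in\cT$.
\end{assumption}

Part (a) is automatic for finite $\cA$. Part (b) holds if $\cT$ is a model for the propensity score, or for the product of the sequential propensity scores, that contains the truth. It also holds if $\cT$ is convex, contains the constant $1/m$, and attains $h(P)$. Neither part bounds a propensity score from below, and neither says anything about the amount of confounding.

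By Jensen's inequality, $p_*$ attains $h(P)$. So $\Lambda(P,s)=\E_P\lambda_s$, where
\[
\lambda_s=\log(p_*/g_s).
\]
Call $\rho>\rho_0(P)$ \emph{regular} if $U(P,\cdot)$ has a positive derivative at $\rho$, and denote this derivative by $1/s_\rho$. By concavity, all but countably many $\rho>\rho_0(P)$ with $U(P,\rho)<\sup_rU(P,r)$ are regular.

\begin{theorem}[Regularity]\label{thm:regular}
Suppose Assumption~\ref{as:main} holds.
\begin{enumerate}
\item[(a)] For every $s\ge0$ and every law $Q$ with $\KL(Q\|P)<\infty$,
\[
|\Lambda(Q,s)-\E_Q\lambda_s|\le\KL(Q\|P).
\]
\item[(b)] At every regular $\rho$, the functional $U(\cdot,\rho)$ is pathwise differentiable at $P$. Specifically, let $\phi=\lambda_{s_\rho}/s_\rho$. For every bounded $v$ with $\E_Pv=0$,
\[
U\big((1+tv)P,\rho\big)=U(P,\rho)+t\,\E_P[v\phi]+o(t).
\]
The nonparametric efficient influence function is $\phi-\E_P\phi$, and
\begin{equation}\label{eq:varbound}
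\|\phi\|_{L_2(P)}\le1+\frac{2\log m+4}{\rho-\rho_0(P)} .
\end{equation}
\end{enumerate}
\end{theorem}

The bound \eqref{eq:varbound} does not depend on the overlap, on the dimension of $Z$, or on the map $o$. With $K$ binary treatments it grows linearly in $K$. It applies to both situations in Example~\ref{ex:obstacles}, and to the value of a dose--response curve at a single point.

\subsection{Finite-sample validity}

\begin{theorem}[Validity]\label{thm:valid}
Let $P$ be explainable with $h(P)<\infty$. For any treatment model and any learner, with probability at least $1-\delta$,
\[
\hat U(\rho)\ge U(P,\rho)\quad\text{for all }\rho .
\]
\end{theorem}

The conditions on $P$ hold whenever the true $\Pi$ satisfies some finite budget, and Assumption~\ref{as:main} is not needed. The band is also monotone in $\rho$. Hence $\inf\{\rho\ge0:\hat U(\rho)\ge\theta_0\}$ is a lower confidence bound on the confounding needed to make $\theta\ge\theta_0$.

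\subsection{Wald-type inference}

The accuracy of the procedure is governed by two nonnegative numbers:
\[
\varepsilon_n=\max_{s\in S}\E_P\log\frac{g_s}{\hat g_s},\qquad
\Omega_n=\sup_{p\in\cT}P_n\log\frac{p+p_*}{2p_*}.
\]
The first is the excess log-loss of the learner, given the training sample. The second measures the overfitting of the treatment model, and it vanishes when $\cT$ is a singleton.

\begin{proposition}\label{prop:plugin}
Suppose Assumption~\ref{as:main} holds. If each $\tilde g_s$ attains $F(\hat Q,s)$ for an explainable law $\hat Q$, then $\varepsilon_n\le\KL(P\|\hat Q)+3/n$.
\end{proposition}

\begin{theorem}[Efficiency]\label{thm:efficient}
Suppose Assumption~\ref{as:main} holds, $\rho$ is regular, and $\varepsilon_n+\Omega_n=o_P(n^{-1/2})$. Then
\[
\tilde U(\rho)-U(P,\rho)=(P_n-P)\phi+o_P(n^{-1/2}).
\]
Let $\hat s$ be a minimizer in Step 2, and let $\hat p\in\cT$ maximize $P_n\log p$ to within $1/n$. Then $\hat\sigma^2\{\log(\hat p/\hat g_{\hat s})\}/\hat s^2$ converges in probability to $\mathrm{Var}_P(\phi)$.
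\end{theorem}

The Wald interval is therefore asymptotically exact when $\mathrm{Var}_P(\phi)>0$. Averaging over a fixed number of cross-fitting folds attains the efficiency bound for the full sample.

\begin{remark}[The rate condition]
Kullback--Leibler divergence is a squared error, so the condition is of the familiar $n^{-1/4}$ type. When $O$ contains the covariates $X$, the dual can be solved separately at each $x$. Only the conditional law given $X$ then has to be estimated, because $\hat Q$ may be given the true marginal of $X$.

For example, suppose the rest of $O$ takes finitely many values, and the square roots of its conditional probabilities are $\beta$-H\"older on $[0,1]^d$. The probabilities may vanish. Take $\cT$ to be the propensity model with the same smoothness. For $\beta>d/2$, standard results bound the conditional Kullback--Leibler risk and $\Omega_n$ by $n^{-2\beta/(2\beta+d)}$ up to logarithms (Yang and Barron, 1999; van de Geer, 2000, Chapter 7). This is $o(n^{-1/2})$.
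\end{remark}

\subsection{Optimality at every distribution}

The last result is non-asymptotic. It covers all budgets, including $\rho=\rho_0(P)$ and the irregular ones.

Call a statistic $V$ of $N$ observations \emph{$\rho$-valid} if $V\ge\theta(\Pi)$ with probability at least $3/4$ under every $\Pi$ with $\Conf(\Pi)\le\rho$. Let $B_N(P,\rho)$ be the infimum, over $\rho$-valid $V$, of the median of $V$ under $P$. The competitor $V$ may be designed with knowledge of $P$.

\begin{theorem}[Instance optimality]\label{thm:optimal}
Suppose Assumption~\ref{as:main} holds, and put $\Delta=2\varepsilon_n+2\Omega_n+51L^2/n$. With probability at least $1-\delta$, the following hold for all $\rho\ge\rho_0(P)$, with $\zeta=(\rho+\Delta+25L)/n$.
\begin{enumerate}
\item[(a)] $\hat U(\rho)\le B_N(P,\rho+\Delta)+\zeta$ for every $N<n/(64L)$.
\item[(b)] If $p_*$ is proper, then $\hat U(\rho)\le B_N(P,\rho)+\zeta$ for every $N<1/(32\Delta)$.
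\end{enumerate}
\end{theorem}

Part (a) says that the learning errors cost no more than an increase of the budget by $\Delta$. Part (b) expresses the same cost in sample size. In particular, if $\varepsilon_n+\Omega_n=O(L^2/n)$, the band is as tight as any valid procedure that has a fraction of order $1/L^2$ of the data, up to the slack $\zeta$. This holds whether the best attainable rate at $P$ is $n^{-1/2}$ or slower.

\section{Discussion}

\paragraph{Other divergences.}
Our results concern one divergence. Two properties of the logarithm drive them. It separates $\Conf$ into an identified term and an entropy, and its optimizer satisfies \eqref{eq:numeraire}. We have not derived sharp bounds for the stratum-wise model of Jin et al.\ (2022) with general $f$. For their Kullback--Leibler model, our bounds are valid but need not be sharp.

\paragraph{Bounded estimands.}
The budget allows a small group of units to avoid a treatment entirely, so some restriction on $\psi$ is necessary. For unbounded outcomes the theory applies to distribution functions, and to quantiles by inversion.

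\paragraph{Small budgets.}
The bound \eqref{eq:varbound} diverges as $\rho\downarrow\rho_0(P)$, as Example~\ref{ex:obstacles} suggests it must. In well-overlapped problems at $\rho=0$, a doubly robust estimator can be more accurate than ours, because its error is a product of two nuisance errors.

\paragraph{Computation.}
The dual is convex, but membership in $\cD_s$ can be hard to check for a general $o$, and we make no claim about running time. We have not optimized the constants or run numerical experiments.

\appendix

\section{Proofs for the sharp bounds}

\subsection{Proof of Theorem~\ref{thm:dual}}\label{app:dual}

Fix $s\ge0$ and an explanation $\Pi^\circ$ of $P$ with density $\pi^\circ$ and finite entropy. For a finite measure $\Gamma$ on $\cZ\times\cA$ with marginal $\Gamma_Z$, put
\[
\Ent(\Gamma)=-\int\log\frac{d\Gamma}{d(\Gamma_Z\otimes\nu)}\,d\Gamma,\qquad
\mathcal J(\Gamma)=s\int\psi\,d\Gamma+\Ent(\Gamma).
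\]
By joint convexity of relative entropy, $\mathcal J$ is concave. It is also positively homogeneous, and hence superadditive.

\paragraph{Step 1: the minimizer.}
Every $g\in\cD_0$ satisfies $\E_{\Pi^\circ}[g/\pi^\circ]\le1$, and
\[
(\log g)_+\le(\log\pi^\circ)_++(\log(g/\pi^\circ))_+ .
\]
So the functions $(\log g)_+$ are uniformly integrable. The value $F(P,s)$ is finite, by \eqref{eq:weak} and because the constant $\ee^{-s}/m$ lies in $\cD_s$.

Every sequence of nonnegative random variables has convex combinations of its tails that converge almost surely in $[0,\infty]$ (Delbaen and Schachermayer, 1994, Lemma A1.1). Apply this to a minimizing sequence, and take the pointwise lower limit. By Fatou's lemma it satisfies the constraints in \eqref{eq:D}, so it is $P$-almost surely finite; set it to zero where it is infinite. By convexity and Fatou's lemma, it is a minimizer $g_s$. Strict convexity of $-\log$ gives uniqueness.

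For $g\in\cD_s$ and $0<t\le1/2$, optimality gives $\E_P\,t^{-1}\log\{1+t(g/g_s-1)\}\le0$. The integrand is at least $-2\log2$ and increases to $g/g_s-1$ as $t\downarrow0$. This proves \eqref{eq:numeraire}.

\paragraph{Step 2: a set function.}
Identify $\cO$ with a Borel subset of $[0,1]$. Let $\mathbb M$ be the compact metrizable space of measures on $[0,1]$ with mass at most $m\ee^s$. Let $k_z\in\mathbb M$ be the image of $\ee^{s\psi(z)}\nu$ under $a\mapsto o(z,a)$. The map $z\mapsto k_z$ is Borel, so its range $\Sigma$ is analytic.

Fix $M\ge1$. For $B\subset\mathbb M$, define
\[
c(B)=\inf\Big\{\E_P\log(M/g)\ :\ g:[0,1]\to[0,M]\text{ Borel},\ \int g\,dk\le1\text{ for all }k\in B\Big\}.
\]
This function is finite, nonnegative and monotone, and $c(\Sigma)-\log M\ge F(P,s)$.

If $B_j\uparrow B$, then $c(B_j)\uparrow c(B)$. To see this, take nearly optimal functions for the $B_j$, and form the lower limit of convex combinations as in Step 1. Each $k\in B$ lies in all but finitely many $B_j$, so the limit is feasible for $B$. Its loss is at most $\lim_jc(B_j)$.

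\paragraph{Step 3: compact sets.}
Let $K\subset\mathbb M$ be compact and nonempty. Let $c'(K)\ge c(K)$ be the same infimum, taken over continuous positive $g$. The constraint map $g\mapsto(k\mapsto\int g\,dk-1)$ is affine with values in $C(K)$, and a small constant $g$ makes it strictly negative. By the Lagrange duality theorem (Luenberger, 1969, Section 8.6) and the Riesz representation theorem, there is a finite measure $\mu$ on $K$ such that
\[
c'(K)=\inf_g\mathcal L(g),\qquad
\mathcal L(g)=\E_P\log(M/g)+\int g\,d\kappa-\mu(K),\qquad \kappa=\int k\,\mu(dk).
\]
Here the infimum is over continuous $g$ with values in $(0,M]$.

The infimum is unchanged if it is taken over all Borel $g$ with values in $[0,M]$. Indeed, replace $g$ by $\max(g,\eta)$, approximate this in $(P+\kappa)$-measure by continuous functions with values in $[\eta,M]$, and let $\eta\downarrow0$. A feasible Borel $g$ has $\mathcal L(g)\le\E_P\log(M/g)$. Therefore
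\begin{equation}\label{eq:compact}
c(K)=c'(K)\le\mathcal L(g)\quad\text{for every Borel }g:[0,1]\to[0,M].
\end{equation}
If a continuous $g$ is feasible for $K$, then $(1-\eta)g$ is feasible for an open neighborhood of $K$. So $c(K)$ is the infimum of $c$ over open sets containing $K$.

Together with Step 2, this says that $c$ is a Choquet capacity. Choquet's theorem (Kechris, 1995, Theorem 30.13) states that the capacity of an analytic set is the supremum of the capacities of its compact subsets. Hence
\begin{equation}\label{eq:choquet}
\sup\{c(K):K\subset\Sigma\text{ compact}\}-\log M\ \ge\ F(P,s).
\end{equation}

\paragraph{Step 4: constructing an explanation.}
Let $K\subset\Sigma$ be compact and nonempty, with $\mu$ and $\kappa$ as above. By the Jankov--von Neumann theorem (Kechris, 1995, Theorem 18.1), the map $z\mapsto k_z$ has a universally measurable right inverse on $\Sigma$. So $\mu$ is the image of a finite measure $\tilde\mu$ on $\cZ$.

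Put $g^*=\min\{M,dP/d\kappa\}$, with $g^*=M$ on a $\kappa$-null set that carries the singular part of $P$. Then $R=P-g^*\kappa$ is a nonnegative measure carried by $\{g^*=M\}$. Write $|R|$ for its mass. Define
\[
\Gamma(dz,da)=\ee^{s\psi(z)}g^*(o(z,a))\,\nu(da)\,\tilde\mu(dz),\qquad q(z)=\int g^*\,dk_z .
\]
The image of $\Gamma$ under $o$ is $g^*\kappa$. Using $q\log q\ge q-1$ and then \eqref{eq:compact},
\begin{align*}
\mathcal J(\Gamma)&=-\int g^*\log g^*\,d\kappa+\int q\log q\,d\tilde\mu\\
&\ge\mathcal L(g^*)-\log M+|R|\log M\ \ge\ c(K)-\log M+|R|\log M .
\end{align*}

It remains to explain $R$. Let $\varphi=dR/dP\le1$ and $\Gamma'=\varphi(O)\Pi^\circ$, and put $q'=d\Gamma'_Z/d\Pi^\circ_Z$. Then
\[
\mathcal J(\Gamma')\ge\Ent(\Gamma')=-\int\log(\varphi\pi^\circ)\,d\Gamma'+\int q'\log q'\,d\Pi^\circ_Z .
\]
The first term is at least $-\tfrac12|R|\log M-\E_{\Pi^\circ}(\log\pi^\circ-\tfrac12\log M)_+$. Since $x\log x\ge-\tfrac12x\log M-M^{-1/2}$, the second is at least $-\tfrac12|R|\log M-M^{-1/2}$. Thus $\mathcal J(\Gamma')\ge-|R|\log M-\eta_M$, where $\eta_M$ does not depend on $K$ and tends to zero as $M\to\infty$.

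The sum $\Pi=\Gamma+\Gamma'$ explains $P$. By superadditivity,
\[
\mathcal J(\Pi)\ge c(K)-\log M-\eta_M .
\]
Apply \eqref{eq:choquet} and let $M\to\infty$. This gives $\sup_\Pi\mathcal J(\Pi)\ge F(P,s)$. The reverse inequality is \eqref{eq:weak}, so part (a) is proved.

\paragraph{Step 5: part (b).}
By part (a),
\begin{equation}\label{eq:conj}
\Lambda(P,s)=\sup\{s\theta(\Pi)-\Conf(\Pi):P_\Pi=P\}.
\end{equation}
Taking $s=0$ gives the formula for $\rho_0$. On the explanations of $P$, the map $\theta$ is linear and $\Conf$ is convex. So $U(P,\cdot)$ is concave and nondecreasing.

At $\rho>\rho_0$ it has a supergradient $\alpha\ge0$. Hence
\[
\theta(\Pi)\le U(P,\rho)+\alpha\{\Conf(\Pi)-\rho\}
\]
for all explanations with finite $\Conf$. If $\alpha>0$, then \eqref{eq:conj} gives $\Lambda(P,s)\le sU(P,\rho)-\rho$ at $s=1/\alpha$. If $\alpha=0$, then $\Lambda(P,s)\le sU(P,\rho)$ for all $s$, and we let $s\to\infty$. In both cases the right side of \eqref{eq:main} is at most $U(P,\rho)$. The reverse inequality follows from \eqref{eq:weak}. \qed

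\subsection{Proof of Proposition~\ref{prop:regime}}\label{app:regime}

Fix Borel versions of the propensity scores and of the observed transition kernels of the covariates and the outcome. The full data form a tree indexed by treatment paths. Averaging \eqref{eq:D} over a tree grown from the observed kernels gives $\E_P[p/\prod_te_t]\le1$ for all $p\in\cD_0$. Hence $h(P)=\E_P[-\log\prod_te_t]$.

For a feasible $c$, define $g^c=c_J(H_J)\prod_{t>J}e_t$. For fixed $z$, the sum of $g^c$ over the treatment paths that first leave $d$ at time $t$ is $c_t(h_t)$. So $g^c\in\cD_s$.

Conversely, let $g\in\cD_s$ have finite loss. The paths that first leave $d$ at time $t\le K$ form a subtree. Given $h_t$, grow this subtree from the observed kernels, and let $c_t(h_t)$ be the expected sum of $g$ over its paths. The $K$ subtrees are disjoint, so we may average \eqref{eq:D} over all of them while holding the history under $d$ fixed. This gives
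\[
\sum_{t\le K}c_t(h_t)+g(h_{K+1})\le\ee^{-sy}.
\]
Set $c_{K+1}=\ee^{-sy}-\sum_{t\le K}c_t$. Then $g\le g^c$ on $\{J=K+1\}$, and $\E_P[g/g^c\mid H_t,J=t]\le1$ for $t\le K$. By Jensen's inequality, $g^c$ has no larger loss than $g$. Subtracting $h(P)$ gives the claim. \qed

\section{Proofs for the statistical guarantees}\label{app:stat}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:bc}
If $\E_P[g/g^*]\le1$, then $\E_Q\log(g/g^*)\le\KL(Q\|P)$ for every law $Q$.
\end{lemma}

\begin{proof}
We may assume that the divergence is finite. By Jensen's inequality,
\[
\E_Q\log\frac{g/g^*}{dQ/dP}\le\log\E_P[g/g^*]\le0.\qedhere
\]
\end{proof}

We write $\chi(w)=2\log\cosh(w/2)$. Then
\begin{equation}\label{eq:chi}
2\log\frac{1+\ee^w}{2}=w+\chi(w),\qquad \chi(w)\ge\frac{w^2}{4+2|w|},\qquad w^2\le8\chi(w)+4\chi(w)^2 .
\end{equation}
The first inequality follows by integrating $\tanh(w/2)\ge w/(2+w)$ for $w\ge0$. The second follows from the first, since $2|w|\chi\le w^2/2+2\chi^2$.

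\begin{lemma}\label{lem:moments}
Suppose Assumption~\ref{as:main} holds.
\begin{enumerate}
\item[(i)] For all $s\ge0$, we have $\|\lambda_s\|_{L_2(P)}\le s+2\log m+4$ and $\E_P\exp\{|\lambda_s|/(2+2s)\}\le4\sqrt m$.
\item[(ii)] If $|s-s'|\le1$ and $u=\lambda_s-\lambda_{s'}$, then $\E_P[\ee^{|u|}-1-|u|]\le2|s-s'|$. In particular, $\E_Pu^2\le4|s-s'|$.
\item[(iii)] If random points $s_n\in S$ converge in probability to $s_*>0$, then $\sqrt n(P_n-P)(\lambda_{s_n}-\lambda_{s_*})=o_P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assumption~\ref{as:main}(a) gives $\E_Pg\le1$ for all $g\in\cD_0$. Applying \eqref{eq:numeraire} to a constant gives $\E_P[1/g_s]\le m\ee^s$. Thus $P(|\log g_s|>t)\le2m\ee^{s-t}$, and so
\[
\|\log g_s\|_{L_2(P)}\le s+\log(2m)+\sqrt2 .
\]
Likewise $\|\log p_*\|_{L_2(P)}\le\log m+\sqrt2$. This proves the first claim. By Cauchy--Schwarz, $\E_P\ee^{|\lambda_s|/2}\le\sqrt{m\ee^s}+\sqrt m$, and Jensen's inequality gives the second.

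(ii) Let $s'=s+b$ with $0\le b\le1$. Then $\cD_{s'}\subset\cD_s$ and $\ee^{-b}\cD_s\subset\cD_{s'}$. Two applications of \eqref{eq:numeraire} give
\[
\E_P[\ee^u+\ee^{-u}-2]\le\ee^b-1\le2b.
\]
The integrand dominates $\ee^{|u|}-1-|u|$.

(iii) Suppose that $N$ functions $u$ each satisfy $\E_P[\ee^{|u|}-1-|u|]\le b$. Bernstein's inequality and the sub-gamma maximal inequality (Boucheron, Lugosi and Massart, 2013, Theorem 2.10 and Corollary 2.6) give
\[
\E\max_u|\sqrt n(P_n-P)u|\le2\sqrt{b\log(2N)}+\log(2N)/\sqrt n .
\]
Fix a small $\eta>0$. Enumerate the points of $S$ within $\eta$ of $s_*$ as $s_1+j/n$, and expand $j$ in binary. For large $n$, each point is joined to $s_1$ by at most one link at each of $O(\log n)$ levels. Level $i$ has at most $2^i$ links, each of length at most $5\eta2^{-i}$.

Sum the display over the levels, using (ii), and add the link from $s_*$ to $s_1$. The expected maximum of $|\sqrt n(P_n-P)(\lambda_s-\lambda_{s_*})|$ over these points is then $O(\sqrt\eta+\log^2n/\sqrt n)$. Let $n\to\infty$ and then $\eta\downarrow0$.
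\end{proof}

\begin{lemma}\label{lem:gap}
Let $\rho$ be regular, and put $D(s)=\rho+\Lambda(P,s)-sU(P,\rho)$. Then $D$ is nonnegative and $1$-Lipschitz, and $D(s_\rho)=0$. For each $\eta\in(0,s_\rho)$ there is $c_\eta>0$ such that $D(s)\ge c_\eta(1+s)$ whenever $|s-s_\rho|\ge\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, $D$ is convex, nonnegative and $1$-Lipschitz, and $D(0)=\rho-\rho_0>0$. For $s>0$, we have $D(s)=0$ exactly when $1/s$ is a supergradient of $U(P,\cdot)$ at $\rho$. So $s_\rho$ is the only zero. Convexity gives $D(s)\ge\eta^{-1}|s-s_\rho|\min D(s_\rho\pm\eta)$ for $|s-s_\rho|\ge\eta$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:regular} and Proposition~\ref{prop:plugin}}

\paragraph{Theorem~\ref{thm:regular}(a).}
The logarithms of $g_s$ and $p_*$ have exponential moments under $P$, so they are $Q$-integrable. By Lemma~\ref{lem:bc}, \eqref{eq:numeraire} and Assumption~\ref{as:main}(b),
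\begin{equation}\label{eq:expand}
0\le\E_Q[-\log g_s]-F(Q,s)\le\KL(Q\|P),\qquad 0\le\E_Q[-\log p_*]-h(Q)\le\KL(Q\|P).
\end{equation}
Subtracting proves the claim.

\paragraph{Theorem~\ref{thm:regular}(b).}
Let $P_t=(1+tv)P$. This law is explainable, because a bounded reweighting of an explanation with $\pi\le1$ has finite entropy. Also $\KL(P_t\|P)\le t^2\E_Pv^2$. By part (a), $\rho_0(P_t)\to\rho_0(P)$, so \eqref{eq:main} applies to $P_t$ for small $t$. It gives
\[
U(P_t,\rho)-U(P,\rho)=\inf_{s>0}\frac{D(s)+t\,\E_P[v\lambda_s]+O(t^2)}{s},
\]
where the $O(t^2)$ term is uniform in $s$.

At $s=s_\rho$ the ratio equals $t\,\E_P[v\phi]+O(t^2)$. For $|s-s_\rho|\ge\eta$ and small $t$, it is at least $c_\eta/2$, by Lemmas~\ref{lem:moments}(i) and~\ref{lem:gap}. For $|s-s_\rho|<\eta$, it is at least $t\,\E_P[v\phi]-O(|t|\sqrt\eta)-O(t^2)$, by Lemma~\ref{lem:moments}(ii). Letting $t\to0$ and then $\eta\downarrow0$ proves the expansion.

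Bounded scores are dense in $L_2^0(P)$, so $\phi-\E_P\phi$ is the efficient influence function. Since $U$ is concave in $\rho$ with values in $[0,1]$, we have $1/s_\rho\le1/(\rho-\rho_0)$. Lemma~\ref{lem:moments}(i) now gives \eqref{eq:varbound}. \qed

\paragraph{Proposition~\ref{prop:plugin}.}
Applying \eqref{eq:numeraire} under $\hat Q$ gives $\E_{\hat Q}[g_s/\tilde g_s]\le1$. Lemma~\ref{lem:bc} then gives $\E_P\log(g_s/\tilde g_s)\le\KL(P\|\hat Q)$. Mixing with the constant increases the loss by at most $-\log(1-1/n)\le2/n$. Capping a function $g\in\cD_0$ at $n$ increases it by at most $\E_P(\log(g/n))_+\le\E_P[g]/n\le1/n$. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}

We use Theorems 4 and 10 of Maurer and Pontil (2009). For a function $\ell$ with values in an interval of length $R$ and with standard deviation $\sigma$, they state that
\begin{align}
P\ell&\le P_n\ell+\hat\sigma(\ell)\sqrt{2t/n}+7Rt/\{3(n-1)\}&&\text{with probability at least }1-2\ee^{-t},\label{eq:mp1}\\
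\hat\sigma(\ell)&\le\sigma+R\sqrt{2t/(n-1)}&&\text{with probability at least }1-\ee^{-t}.\label{eq:mp2}
\end{align}
Condition on the training sample. Choose $p\in\cT$ with $\E_P[-\log p]\le h(P)+1/n$. Since $\hat g_s\in\cD_s$, we have $P\ell_{p,s}\ge\Lambda(P,s)-1/n$.

The function $\ell_{p,s}$ takes values in an interval of length $s+\log(2m^2n^3)\le s+2L$. Apply \eqref{eq:mp1} with $t=L$ to each of the $n^2$ points of $S$. We have $7/\{3(n-1)\}\le14/(3n)$ and $(s+2L)L/3\ge1$. So with probability at least $1-\delta$, we have $\Lambda(P,s)\le\hat\Lambda(s)$ for all $s\in S$. The theorem follows from \eqref{eq:weak}. \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}

Put $W_s=\log(g_s/\hat g_s)$ and $\omega=\sup_pP_n\log(p/p_*)$. Then $\tilde U(\rho)-U(P,\rho)=\min_{s\in S}T(s)$, where
\[
T(s)=\frac{D(s)+(P_n-P)\lambda_s+P_nW_s+\omega}{s}.
\]
By \eqref{eq:chi}, $0\le\omega\le2\Omega_n$.

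Given the training sample, \eqref{eq:numeraire} gives $\E_P[(1+\ee^{-W_s})/2]\le1$. Apply Markov's inequality to the product of this function over the evaluation sample, and take a union bound. With probability at least $1-1/n$,
\begin{equation}\label{eq:W}
P_nW_s\ge P_n\chi(W_s)-6\log n/n\quad\text{for all }s\in S .
\end{equation}

\paragraph{Upper bound.}
Let $s_n$ be the grid point nearest to $s_\rho$, so that $D(s_n)\le1/n$ for large $n$. Given the training sample, $P_nW_{s_n}$ has mean at most $\varepsilon_n$. It falls below $-t/n$ with probability at most $\ee^{-t}$. Its positive part therefore has mean at most $\varepsilon_n+1/n$. With Lemma~\ref{lem:moments}(iii), this gives
\begin{equation}\label{eq:upper}
T(\hat s)\le T(s_n)=(P_n-P)\phi+o_P(n^{-1/2}).
\end{equation}

\paragraph{Lower bound.}
Lemma~\ref{lem:moments}(i), Bernstein's inequality and a union bound give
\[
\max_{s\in S}|(P_n-P)\lambda_s|/(1+s)=o_P(1).
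\]
By \eqref{eq:W} and Lemma~\ref{lem:gap}, with probability tending to one we have $T(s)\ge c_\eta/2$ for all $s\in S$ with $|s-s_\rho|\ge\eta$. In view of \eqref{eq:upper}, $\hat s\to s_\rho$ in probability. Lemma~\ref{lem:moments}(iii) then gives
\[
T(\hat s)=(P_n-P)\phi+o_P(n^{-1/2})+\{D(\hat s)+\omega+P_nW_{\hat s}\}/\hat s .
\]
Comparing this with \eqref{eq:W} and \eqref{eq:upper} proves the expansion. It also shows that $P_n\chi(W_{\hat s})=o_P(n^{-1/2})$.

\paragraph{Variance.}
With $u=\log(\hat p/p_*)$, we have
\[
\log(\hat p/\hat g_{\hat s})-\lambda_{s_\rho}=u+W_{\hat s}+(\lambda_{\hat s}-\lambda_{s_\rho}).
\]
It suffices to show that each of the three terms has empirical second moment $o_P(1)$.

By \eqref{eq:chi}, $P_n\chi(u)\le2\Omega_n+1/n$. Also by \eqref{eq:chi}, every function $w$ satisfies $P_nw^2\le8P_n\chi(w)+4n\{P_n\chi(w)\}^2$. This handles $u$ and $W_{\hat s}$.

For $|s-s_\rho|\le1$, the functions $(\lambda_s-\lambda_{s_\rho})^2$ have uniformly bounded moments of every order. A fourth-moment bound and a union bound over the $O(n)$ grid points in this range show that their empirical means converge uniformly. Lemma~\ref{lem:moments}(ii) finishes the proof. \qed

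\subsection{Proof of Theorem~\ref{thm:optimal}}

Condition on the training sample. Write $\ell_s=\ell_{p_*,s}$, and let $\sigma_s$ be its standard deviation under $P$. Put $R=s+2L$ and $\tau=8L/n$. Note that $L\ge2$.

\paragraph{Step 1: an upper bound on $\hat\Lambda$.}
For $p\in\cT$, let $u=\ell_{p,s}-\ell_s$. It does not depend on $s$, and $|u|\le L$. Since $\hat\sigma(u)^2\le2P_nu^2$, replacing $p_*$ by $p$ increases the expression in braces in $\hat\Lambda(s)$ by at most
\[
P_nu+2\sqrt{LP_nu^2/n}\ \le\ P_n\Big[u+\frac{u^2}{4+2L}\Big]+\frac{4L^2}{n}\ \le\ 2P_n\log\frac{1+\ee^u}{2}+\frac{4L^2}{n}.
\]
The last step uses \eqref{eq:chi}. Moreover,
\[
\frac{1+\ee^u}{2}\le\frac{p+p_*}{2p_*}\Big(1+\frac{2}{mnp_*}\Big).
\]
The last factor has mean at most $1+2/n$. By Markov's inequality, the sample mean of its logarithm is at most $(2+L)/n$, except with probability $\ee^{-L}$.

For each $s$, Bernstein's inequality gives $P_n\ell_s\le P\ell_s+\sigma_s\sqrt{2L/n}+RL/(3n)$, except with probability $\ee^{-L}$. We also apply \eqref{eq:mp2} with $t=L$. The total failure probability is at most $(2n^2+1)\ee^{-L}\le\delta$. Outside the failure event,
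\begin{equation}\label{eq:step1}
\hat\Lambda(s)\le P\ell_s+\sqrt\tau\,\sigma_s+2\Omega_n+12RL/n\quad\text{for all }s\in S .
\end{equation}

\paragraph{Step 2: a nearby law absorbs the sampling error.}
Let $\Conf_*(\Pi)=\E_\Pi\log(\pi/p_*)$. This is convex in $\Pi$, and it is at least $\Conf(\Pi)$. Define
\[
\mathcal K=\{\Pi:\KL(P_\Pi\|P)\le\tau,\ \Conf_*(\Pi)<\infty\},\qquad
\Lambda^\tau(s)=\sup_{\Pi\in\mathcal K}\{s\theta(\Pi)-\Conf_*(\Pi)\}.
\]
The set $\mathcal K$ is convex.

Fix $s\in S$, and let
\[
v=\min\{\sqrt\tau/\sigma_s,\,1/R\}\,(\ell_s-P\ell_s),\qquad Q=(1+v)P.
\]
Then $|v|\le1$, the law $Q$ is explainable, and $\KL(Q\|P)\le\E_Pv^2\le\tau$. Also
\[
\E_Q\ell_s\ge P\ell_s+\sqrt\tau\,\sigma_s-\tau R .
\]
Theorem~\ref{thm:dual}(a) applied to $Q$, together with \eqref{eq:expand}, gives
\[
\Lambda^\tau(s)\ge F(Q,s)+\E_Q\log p_*\ge\E_Q\lambda_s-\tau .
\]

Next, $\ell_s-\lambda_s=\log\{1+1/(mnp_*)\}+W_s$, where $W_s=\log(g_s/\hat g_s)$. The first term has $Q$-mean at most $2/n$. For the second, note that for $v\le1$ and real $w$,
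\[
vw-(\ee^{-w}-1+w)\le(1-v)\log(1-v)+v\le v^2 .
\]
Since $\E_P\ee^{-W_s}\le1$ and $\E_PW_s\le\varepsilon_n$, it follows that $\E_QW_s\le2\varepsilon_n+\tau$.

Combining these bounds with \eqref{eq:step1} gives
\[
\hat\Lambda(s)\le\Lambda^\tau(s)+2\varepsilon_n+2\Omega_n+25RL/n .
\]
With $r=\rho+\Delta$, this implies
\begin{equation}\label{eq:step2}
\hat U(\rho)\le\min_{s\in S}\frac{r-1/n+\Lambda^\tau(s)}{s}+\frac{25L}{n}.
\end{equation}

\paragraph{Step 3: back to the primal.}
The function
\[
\mathcal M(r')=\sup\{\theta(\Pi):\Pi\in\mathcal K,\ \Conf_*(\Pi)\le r'\}
\]
is concave and nondecreasing. On the explanations of $P$ we have $\Conf_*=\Conf$, and $r>\rho_0(P)$. So $\mathcal M$ has a supergradient $\alpha\ge0$ at $r$.

Suppose first that $\alpha\ge1/n$. Then $\Lambda^\tau(1/\alpha)\le\mathcal M(r)/\alpha-r$. Round $1/\alpha$ up to a point $s\in S$. Since $\Lambda^\tau$ is $1$-Lipschitz, $\Lambda^\tau(s)\le s\mathcal M(r)-r+1/n$. If instead $\alpha<1/n$, then $\Lambda^\tau(n)\le n\mathcal M(r)$, because $\Conf_*\ge0$. In both cases \eqref{eq:step2} gives
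\[
\hat U(\rho)\le\mathcal M(r)+\zeta .
\]

\paragraph{Step 4: comparison with any valid procedure.}
Suppose that $\Conf(\Pi')\le\rho'$, and that the total variation distance between $P_{\Pi'}^N$ and $P^N$ is less than $1/4$. Then under $P$, every $\rho'$-valid $V$ satisfies $V\ge\theta(\Pi')$ with probability greater than $1/2$. Hence $B_N(P,\rho')\ge\theta(\Pi')$.

Let $\Pi\in\mathcal K$ with $\Conf_*(\Pi)\le r$. For part (a), take $\Pi'=\Pi$ and $\rho'=r$. Pinsker's inequality bounds the distance by $\sqrt{N\tau/2}<1/4$.

For part (b), let $\Pi'$ have the same law of $Z$ as $\Pi$, and the mechanism
\[
(1-t)\pi(a\mid z)+t\,p_*(o(z,a)),\qquad t=\Delta/r .
\]
This is a probability density because $p_*$ is proper. We have $\theta(\Pi')=\theta(\Pi)$. By convexity of relative entropy in each argument,
\[
\Conf(\Pi')\le(1-t)r=\rho,\qquad \KL(\Pi\|\Pi')\le tr=\Delta .
\]
Since $\tau\le\Delta$, the distance is at most $\sqrt{N\tau/2}+\sqrt{N\Delta/2}<1/4$.

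Taking the supremum over $\Pi$ gives $\mathcal M(r)\le B_N(P,r)$ in case (a), and $\mathcal M(r)\le B_N(P,\rho)$ in case (b). With Step 3, this proves the theorem. \qed

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. \emph{J. Amer. Statist. Assoc.} 92.
\item Barrett, J. and Gisin, N. (2011). How much measurement independence is needed to demonstrate nonlocality? \emph{Phys. Rev. Lett.} 106.
\item Barron, A. R. and Cover, T. M. (1988). A bound on the financial value of information. \emph{IEEE Trans. Inform. Theory} 34.
\item Bell, R. M. and Cover, T. M. (1980). Competitive optimality of logarithmic investment. \emph{Math. Oper. Res.} 5.
\item Ben-Michael, E. (2025). Partial identification via conditional linear programs: estimation and policy learning. arXiv:2506.12215.
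\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Breunig, C. (2026). Unconfoundedness as an information constraint. arXiv:2611.03550.
\item Christensen, T. and Connault, B. (2023). Counterfactual sensitivity and robustness. \emph{Econometrica} 91.
\item Copas, J. and Eguchi, S. (2005). Local model uncertainty and incomplete-data bias. \emph{J. R. Stat. Soc. B} 67.
\item Cornfield, J. et al. (1959). Smoking and lung cancer: recent evidence and a discussion of some questions. \emph{J. Natl. Cancer Inst.} 22.
\item Delbaen, F. and Schachermayer, W. (1994). A general version of the fundamental theorem of asset pricing. \emph{Math. Ann.} 300.
\item Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19.
\item Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. \emph{J. Amer. Statist. Assoc.} 118.
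\item Dorn, J., Guo, K. and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. \emph{J. Amer. Statist. Assoc.} 120.
\item Gill, R. D., van der Laan, M. J. and Robins, J. M. (1997). Coarsening at random: characterizations, conjectures, counter-examples. In \emph{Proceedings of the First Seattle Symposium in Biostatistics}. Springer.
\item Heitjan, D. F. and Rubin, D. B. (1991). Ignorability and coarse data. \emph{Ann. Statist.} 19.
\item Hirano, K. and Porter, J. R. (2012). Impossibility results for nondifferentiable functionals. \emph{Econometrica} 80.
\item Ishikawa, K., He, N. and Kanamori, T. (2023). A convex framework for confounding robust inference. Preprint.
\item Jacobsen, M. and Keiding, N. (1995). Coarsening at random in general sample spaces and random censoring in continuous time. \emph{Ann. Statist.} 23.
\item Ji, W., Lei, L. and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.
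\item Jin, Y., Ren, Z. and Zhou, Z. (2022). Sensitivity analysis under the $f$-sensitivity models: a distributional robustness perspective. arXiv:2203.04373.
\item Jung, Y. and Kang, B. (2026). Information-theoretic causal bounds under unmeasured confounding. arXiv:2601.17160.
\item Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\item Kellerer, H. G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67.
\item Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78.
\item Khandamiryan, G. and Semenova, V. (2026). Adaptive estimation of aggregated values of conditional linear programs. arXiv:2606.08359.
\item Larsson, M., Ramdas, A. and Ruf, J. (2025). The numeraire e-variable and reverse information projection. \emph{Ann. Statist.} 53.
\item Luenberger, D. G. (1969). \emph{Optimization by Vector Space Methods}. Wiley.
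\item Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. In \emph{COLT}.
\item Olivas-Martinez, A. and Tchetgen Tchetgen, E. (2026). Sharp instrumental variable bounds under the marginal sensitivity model. arXiv:2610.22513.
\item Robins, J. M., Rotnitzky, A. and Scharfstein, D. O. (2000). Sensitivity analysis for selection bias and unmeasured confounding in missing data and causal inference models. In \emph{Statistical Models in Epidemiology, the Environment, and Clinical Trials}. Springer.
\item Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74.
\item Tan, Z. (2006). A distributional approach for causal inference using propensity scores. \emph{J. Amer. Statist. Assoc.} 101.
\item Tan, Z. (2023). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. arXiv:2308.15725.
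\item van de Geer, S. (2000). \emph{Empirical Processes in M-Estimation}. Cambridge University Press.
\item van Ommen, T., Koolen, W. M., Feenstra, T. E. and Gr\"unwald, P. D. (2016). Robust probability updating. \emph{Internat. J. Approx. Reason.} 74.
\item Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci.} 117.
\item Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27.
\item Zhang, Y. and Zhao, Q. (2022). An average-case sensitivity analysis for unmeasured confounding. arXiv:2211.04697.
\end{list}}

\end{document}
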